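\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\ur}{\underline{\rho}}
\DeclareMathOperator{\tr}{tr}

\title[Spherical Functions of $(SG_{2n},HG_{n},\Theta_{\xi,\pi})$]
{A Short Proof of the Product Formula for the Spherical Functions of
$(SG_{2n},HG_{n},\Theta_{\xi,\pi})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$, the wreath product $SG_{2n}=G\wr S_{2n}$ has a subgroup
$HG_n$ which plays the part of the hyperoctahedral group. Mizukawa proved that
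every linear character of $HG_n$ gives a Gelfand triple, and that a
characteristic map takes the spherical functions to products of Jack, Schur and
Schur $Q$-functions. We derive both statements from one computation with an
induced character. The double cosets of $HG_n$ are neither classified nor counted.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the triple $(SG_{2n},HG_n,\Theta_{\xi,\pi})$. Here
$SG_{2n}=G\wr S_{2n}$ for a finite group $G$, the subgroup $HG_n$ is an extension
of the hyperoctahedral group $H_n$ by $G^n$, and $\Theta_{\xi,\pi}$ is the linear
character of $HG_n$ built from linear characters $\xi$ of $G$ and $\pi$ of $H_n$.
Our purpose is to give a short proof of Mizukawa's formula for its spherical
functions.

For trivial $G$ the theory is classical. The spherical functions of
$(S_{2n},H_n,\pi)$ give the power sum expansions of the zonal polynomials
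\cite{james,mac} and, by a theorem of Stembridge \cite{stem}, of Schur's
$Q$-functions. Mizukawa studied the untwisted pair $(SG_{2n},HG_n)$ in
\cite{mzonal} and the general triple in \cite{mz}. He showed that
$\Theta_{\xi,\pi}\uparrow_{HG_n}^{SG_{2n}}$ is multiplicity free and found its
components \cite[Theorem 4.12]{mz}. His main theorem \cite[Theorem 6.2]{mz} says
that a characteristic map $CH_\pi$ sends each spherical function to a product with
one factor for each set $\{\chi,\xi\overline\chi\}$ of irreducible characters of
$G$. The factor is a Jack function at $\alpha=2$ or $1/2$, a $Q$-function or a
Schur function, according to $\pi$ and a twisted Frobenius--Schur indicator of
$\chi$.

The proof in \cite{mz}, which is the only one we know of, starts from the
classification of the double cosets in \cite{mzonal}. It bounds the dimension of
the Hecke algebra from above, constructs components of the induced representation,
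and matches the two counts by means of identities for class numbers and bijections
of partitions. Two families of spherical functions are then evaluated by separate
methods. Finally the values are compared with a multinomial expansion, using the
orders of the double cosets, again from \cite{mzonal}.

We avoid these steps by running the characteristic map backwards. A copy of $SG_n$
placed on the even letters supplies elements of the graded Hecke algebra which
serve as power sums. We project an arbitrary irreducible character of $SG_{2n}$
into the Hecke algebra, and the formula for an induced character shows that the
result is either zero or the expected product in these elements. The value at the
identity then gives the multiplicity. The existence of $CH_\pi$ comes last, because
its inverse visibly takes a spanning family to a basis. All four characters $\pi$
are treated together. Apart from textbook facts we quote only the classical case
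$G=1$ (Theorem \ref{classical}), which \cite{mz} quotes as well. No result of
\cite{mzonal} or \cite{mz} is used. Some constants printed in \cite{mz} need
adjustment; see Remark \ref{constants}.

Several ingredients are borrowed. The product on the graded Hecke algebra is that
of \cite{bg,mac,mzonal,mz}. Our power sums are modelled on those in the character
theory of wreath products \cite[I, Appendix B]{mac}. Elements supported on half of
the coordinates also serve as double coset representatives for
$(GL_{2n}(\mathbb F_q),Sp_{2n}(\mathbb F_q))$; see \cite{bks,he}.

The plan is the following. Section 2 fixes notation and recalls the case $G=1$.
Section 3 treats the indicator, and Section 4 the power sums. Section 5 contains
the central computation and the irreducible decomposition. The main theorem is
deduced in Section 6, and Section 7 gives an example.

\section{Preliminaries}
Let $G^*$ be the set of irreducible characters of a finite group $G$. Let $V_\chi$
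afford $\chi\in G^*$, and put $d_\chi=\chi(1)$. A linear character $\xi$ of $G$ is
fixed throughout. Put $\chi^\dagger=\xi\overline\chi$, and let
$G^{**}_\xi\subset G^*$ contain one member of each set $\{\chi,\chi^\dagger\}$. Let
$G_{**}$ consist of the sets $R=C\cup C^{-1}$, where $C$ is a conjugacy class. We
fix $g_R\in R$, and call $R$ \emph{real} if $C=C^{-1}$ and \emph{complex} otherwise.

For partitions and symmetric functions we follow \cite{mac}. The products of the
hook lengths and of the shifted hook lengths of $\mu$ are $h_\mu$ and
$\overline h_\mu$. For strict $\mu$, put
$D(\mu)=(\mu_1,\mu_2,\dots\mid\mu_1-1,\mu_2-1,\dots)$ in Frobenius notation. The
irreducible characters of symmetric groups are written $X^\lambda$. The Schur
functions $s_\mu$ form a basis of $\C[p_1,p_2,\dots]$, as do the Jack functions
$J^{(\alpha)}_\mu$ for $\alpha>0$, and the $Q_\mu$ with $\mu$ strict form a basis
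of $\C[p_1,p_3,\dots]$. Their coefficients of $p_1^{|\mu|}$ are $1/h_\mu$, $1$ and
$2^{|\mu|}/\overline h_\mu$ respectively. Let $\tilde f$ be the image of $f$ under
$p_r\mapsto p_r/2$. By the duality of Jack functions \cite[VI.10]{mac},
\begin{equation}\label{duality}
J^{(2)}_{\mu'}\big|_{p_r\mapsto(-1)^{r-1}p_r}=2^{|\mu|}\tilde J^{(1/2)}_\mu .
\end{equation}

\subsection{The triple}
Permutations are composed from right to left. The group $H_n$ is the centralizer of
$t_n=(1,2)(3,4)\cdots(2n-1,2n)$ in $S_{2n}$. A linear character $\pi$ of $H_n$ is
given by two signs
\[
\eta=\pi\big((2i-1,2i)\big),\qquad \epsilon=\pi\big((2i-1,2i+1)(2i,2i+2)\big),
\]
which we fix independently of $n$. The characters with
$(\eta,\epsilon)=(1,1)$, $(-1,1)$, $(1,-1)$, $(-1,-1)$ are called $1$, $\delta$,
$\iota$, $\delta\otimes\iota$. Put $SG_k=G^k\rtimes S_k$ and
\[
N_n=\{(g_1,g_1,\dots,g_n,g_n)\mid g_i\in G\},\qquad
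HG_n=N_n\rtimes H_n\subset SG_{2n}.
\]
The character $\Theta=\Theta_{\xi,\pi}$ of $HG_n$ is defined by
\[
\Theta(g_1,g_1,\dots,g_n,g_n:\sigma)=\xi(g_1\cdots g_n)\pi(\sigma).
\]
For $y\in SG_n$, let $y^\od$ and $y^\ev$ be its copies in $SG_{2n}$ on the odd and
on the even letters. Then $y^\od y^\ev\in HG_n$.

Let $e_n=|HG_n|^{-1}\sum_{h\in HG_n}\Theta(h)h^{-1}$, and write $[a]=e_nae_n$ for
$a\in\C SG_{2n}$. These elements form the Hecke algebra $\HH_n$, and
\begin{equation}\label{bracket}
[hak]=\Theta(hk)[a]\qquad(h,k\in HG_n).
\end{equation}
The irreducible representations $S(\ul)$ of $SG_{2n}$ are indexed by tuples of
partitions $\ul=(\lambda(\chi)\mid\chi\in G^*)$ of total weight $2n$. For every
such tuple put
\begin{equation}\label{omega}
\Omega_{\ul}=\sum_{x\in SG_{2n}}\tr\big(x^{-1}\mid S(\ul)\big)\,[x].
\end{equation}
In $\HH_n\cong\bigoplus_{\ul}\operatorname{End}(e_nS(\ul))$, this is
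$|SG_{2n}|/\dim S(\ul)$ times the identity of the summand indexed by $\ul$. Its
coefficient at the unit element is $\Omega_{\ul}(1)=\tr(e_n\mid S(\ul))$, the
multiplicity of $S(\ul)$ in $\Theta\uparrow_{HG_n}^{SG_{2n}}$. If no multiplicity
exceeds one, we have a \emph{Gelfand triple}. The nonzero $\Omega_{\ul}$ are then
its \emph{spherical functions}, and they form a basis of $\HH_n$.

\subsection{The case of the trivial group}
Let $w_\rho\in S_m$ have cycle type $\rho$. For a linear character $\varphi$ of
$H_m$ and $\lambda\vdash2m$, put
\[
\omega^\lambda_\varphi(\sigma)=\frac1{|H_m|}\sum_{h\in H_m}\varphi(h)X^\lambda(\sigma h).
\]
This function vanishes unless $X^\lambda$ occurs in $\varphi\uparrow_{H_m}^{S_{2m}}$.

\begin{theorem}[{\cite[VII.2]{mac}, \cite{stem}}]\label{classical}
The elements $w_\rho^\ev$ $(\rho\vdash m)$ represent the double cosets of $H_m$ in
$S_{2m}$, whose orders are $|H_m|^2/(2^{\ell(\rho)}z_\rho)$. The characters induced
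by $1$ and $\iota$ are $\sum_{\mu\vdash m}X^{2\mu}$ and
$\sum_{\mu\vdash m,\ \mu\ \mathrm{strict}}X^{D(\mu)}$, and
\[
J^{(2)}_\mu=|H_m|\sum_{\rho\vdash m}
\frac{\omega_1^{2\mu}(w_\rho^\ev)}{2^{\ell(\rho)}z_\rho}\,p_\rho,\qquad
\overline h_\mu Q_\mu=|H_m|\sum_{\rho\vdash m}
\frac{\omega_\iota^{D(\mu)}(w_\rho^\ev)}{z_\rho}\,p_\rho .
\]
\end{theorem}

We put this theorem and Frobenius' formula for $s_\mu$ into a common form. For
$\kappa=\pm1$, let $S=S_{2m}$ and $H=H_m$, and let $\varphi$ be the character of $H$
with signs $(\kappa,\epsilon)$. For $\kappa=0$, let $S=S_m^\od\times S_m^\ev$ and
$H=H_m\cap S=\{u^\od u^\ev\mid u\in S_m\}$, and let $\varphi=\pi|_H$. The irreducible
characters of $S$ are labelled by partitions, or by pairs of partitions if
$\kappa=0$. Define labels $W(\mu)$ and symmetric functions $F_\mu$ by the table
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
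\begin{array}{rr|ccc}
\kappa&\epsilon&\mu&W(\mu)&F_\mu\\ \hline
1&1&\text{any}&2\mu&J^{(2)}_\mu\\
-1&1&\text{any}&\mu\cup\mu&2^{|\mu|}\tilde J^{(1/2)}_\mu\\
1&-1&\text{strict}&D(\mu)&\overline h_\mu\tilde Q_\mu\\
-1&-1&\text{strict}&D(\mu)'&\overline h_\mu\tilde Q_\mu\\
0&1&\text{any}&(\mu,\mu)&h_\mu s_\mu\\
0&-1&\text{any}&(\mu',\mu)&h_\mu s_\mu
\end{array}
\end{equation}
In every row the coefficient of $p_1^{|\mu|}$ in $F_\mu$ is $1$.

\begin{proposition}\label{universal}
Let $a_1,a_2,\dots$ lie in a commutative $\C$-algebra $A$. Suppose that
$\psi:S\to A$ satisfies
\[
\psi(h\sigma k)=\varphi(hk)\psi(\sigma)\quad(h,k\in H),\qquad
\psi(w_\rho^\ev)=a_{\rho_1}\cdots a_{\rho_{\ell(\rho)}}\quad(\rho\vdash m).
\]
Then, for an irreducible character $X$ of $S$,
\[
\frac1{|H|}\sum_{\sigma\in S}X(\sigma)\psi(\sigma)=
\begin{cases}
F_\mu|_{p_r=a_r}&\text{if $X$ has a label of the form $W(\mu)$},\\
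0&\text{otherwise}.
\end{cases}
\]
\end{proposition}
\begin{proof}
Let $\kappa=1$ and $X=X^\lambda$. Substituting $\sigma h$ for $\sigma$ and averaging
over $h\in H$ replaces $X$ by $\omega_\varphi^\lambda$. The product
$\omega^\lambda_\varphi\psi$ is constant on double cosets, so the claim is Theorem
\ref{classical}.

Let $\kappa=-1$. Multiply both $X$ and $\psi$ by the sign character of $S_{2m}$,
which restricts to $\delta$. This gives the case $\kappa=1$, with the label
transposed and $a_r$ replaced by $(-1)^{r-1}a_r$. Now use \eqref{duality} and
$(\mu\cup\mu)'=2\mu'$, or the fact that $Q_\mu$ involves only odd power sums.

Let $\kappa=0$ and $X=X^\lambda\times X^\mu$. Writing $\sigma=u^\od u^\ev w^\ev$
turns the left side into
\[
\sum_{w\in S_m}\psi(w^\ev)\,\frac1{m!}\sum_{u\in S_m}Y(u)X^\mu(uw),
\]
where $Y=X^\lambda$ if $\epsilon=1$ and $Y=X^{\lambda'}$ if $\epsilon=-1$. By
orthogonality the inner mean is $X^\mu(w)/X^\mu(1)=h_\mu X^\mu(w)/m!$ if $Y=X^\mu$,
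and zero otherwise. The claim follows from
$s_\mu=\sum_\rho z_\rho^{-1}X^\mu(w_\rho)p_\rho$.
\end{proof}

\section{The Twisted Frobenius--Schur Indicator}
For $\chi\in G^*$ put
\[
\nu(\chi)=\nu_2^\xi(\chi)=\frac1{|G|}\sum_{g\in G}\overline{\xi(g)}\chi(g^2).
\]
Its possible values are known (\cite{bump}, \cite[Theorem 3.5]{mz}). We include the
usual Frobenius--Schur argument. For $\theta,\chi\in G^*$, the operator
$\Pi=|G|^{-1}\sum_g\overline{\xi(g)}\,g\otimes g$ projects $V_\theta\otimes V_\chi$
onto the subspace $L$ on which $G$ acts by $\xi$.

\begin{proposition}\label{FS}
\begin{enumerate}
\item The space $L$ is a line if $\theta=\chi^\dagger$, and zero otherwise.
\item If $\chi\ne\chi^\dagger$, then $\nu(\chi)=0$. If $\theta=\chi=\chi^\dagger$,
then the flip of the two factors acts on $L$ by $\nu(\chi)$, so $\nu(\chi)=\pm1$.
\item If $\theta=\chi^\dagger$, then $\tr(\Pi(1\otimes B))=d_\chi^{-1}\tr B$ for all
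$B\in\operatorname{End}V_\chi$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $\tr\Pi=\langle\theta,\chi^\dagger\rangle_G$.

(2) On $V_\chi\otimes V_\chi$ the flip commutes with $\Pi$, and its product with
$g\otimes g$ has trace $\chi(g^2)$. Hence its trace on $L$ is $\nu(\chi)$.

(3) The left side is $|G|^{-1}\sum_g\overline{\chi(g)}\tr(gB)$, and
$|G|^{-1}\sum_g\overline{\chi(g)}g$ acts on $V_\chi$ as $d_\chi^{-1}$.
\end{proof}

\begin{definition}
To each $\chi\in G_\xi^{**}$ attach the row $(\kappa,\epsilon)$ of \eqref{table} with
$\kappa=\eta\nu(\chi)$. The \emph{label} of $\ul$ at $\chi$ is $\lambda(\chi)$ if
$\chi=\chi^\dagger$, and $(\lambda(\chi^\dagger),\lambda(\chi))$ otherwise. Let
$P^{**}_{\xi,\pi}(n)$ be the set of $\ul$ of weight $2n$ whose label at every
$\chi\in G^{**}_\xi$ has the form $W(\mu(\chi))$. Both $W(\mu(\chi))$ and
$F_{\mu(\chi)}$ are always read in the row attached to $\chi$.
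\end{definition}

\section{Power Sums in the Graded Hecke Algebra}
Let $a\times b$ denote the juxtaposition
$\C SG_{k}\otimes\C SG_{l}\to\C SG_{k+l}$. Give $\HH=\bigoplus_{n\ge0}\HH_n$ the
product
\[
[a]\,[b]=[a\times b],
\]
which is well defined because $e_{m+n}$ absorbs $e_m\times e_n$. It is associative.
It is commutative by \eqref{bracket}, since $a\times b$ and $b\times a$ are conjugate
under $H_{m+n}$. From now on, products in $\HH$ are taken in this sense.

For $y=(g_1,\dots,g_n:w)\in SG_n$, each cycle $(i_1,\dots,i_r)$ of $w$ has a
\emph{cycle product} $g_{i_r}\cdots g_{i_1}$, defined up to conjugacy. The lengths of
the cycles together with the classes of their cycle products determine the conjugacy
class of $y$ \cite[4.2]{JK}. For $g\in G$ and $\chi\in G^*$ put
\[
q_r(g)=\big[(1,\dots,1,g:(1,2,\dots,r))^\ev\big],\qquad
q_r(\chi)=\frac1{|G|}\sum_{g\in G}\overline{\chi(g)}\,q_r(g).
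\]
These lie in $\HH_r$. We also need the elements
$x_r(g)=(1,\dots,1,g:(1,2,\dots,2r))$ of $SG_{2r}$, in terms of which \cite{mz}
defines the characteristic map.

\begin{proposition}\label{power}
\begin{enumerate}
\item If $y\in SG_n$ has cycles of lengths $r_1,\dots,r_l$ with cycle products
$b_1,\dots,b_l$, then $[y^\ev]=q_{r_1}(b_1)\cdots q_{r_l}(b_l)$. In particular
$q_r(g)$ depends only on the class of $g$.
\item $q_r(g)=\epsilon^{r-1}\xi(g)\,q_r(g^{-1})$.
\item $[x_r(g)]=\eta^r\epsilon^{r-1}q_r(g)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Conjugating $y$ by $z$ conjugates $y^\ev$ by $z^\od z^\ev\in HG_n$, which does not
change $[y^\ev]$. So we may replace $y$ by the juxtaposition of the elements
$(1,\dots,1,b_i:(1,\dots,r_i))$.

(2) Let $\gamma=(1,\dots,r)$ and $y=(1,\dots,1,g:\gamma)$. Then
$y^\ev=(y^\od y^\ev)\,t_r\,(y^{-1})^\ev\,t_r$. Here
$\Theta(y^\od y^\ev)=\epsilon^{r-1}\xi(g)$, and $y^{-1}$ has a single cycle, with
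cycle product $g^{-1}$.

(3) Since $(1,2,\dots,2r)=\gamma^\od t_r$, we have
$x_r(g)=(1,\dots,1,g:\gamma^{-1})^\ev\,(\gamma^\od\gamma^\ev)\,t_r$. Apply
\eqref{bracket} and (1).
\end{proof}

\section{Spherical Functions and the Irreducible Decomposition}
A \emph{colouring} is a map $c:\{1,\dots,2n\}\to G^*$. Let $S_c\subset S_{2n}$ be its
stabilizer. The group $G^{2n}\rtimes S_c$ acts on $V_c=\bigotimes_iV_{c(i)}$, with
$S_c$ permuting the factors. For $\sigma\in S_c$ put
\[
\psi_c(\sigma)=\frac1{|G|^{2n}}\sum_{x\in G^{2n}\sigma}\tr(x^{-1}\mid V_c)\,[x]\in\HH_n .
\]
We call $c$ \emph{balanced} if $c(2i-1)=c(2i)^\dagger$ for all $i$.

\begin{proposition}\label{key}
\begin{enumerate}
\item If $c$ is not balanced, then $\psi_c=0$.
\item If $c=(\chi^\dagger,\chi,\dots,\chi^\dagger,\chi)$, then $d_\chi^{\,n}\psi_c$
satisfies the hypotheses of Proposition \ref{universal} with $m=n$,
$\kappa=\eta\nu(\chi)$, $S=S_c$ and $a_r=q_r(\chi)$.
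\end{enumerate}
\end{proposition}
\begin{proof}
The operator $\Pi_c=|N_n|^{-1}\sum_{u\in N_n}\Theta(u)u^{-1}$ on $V_c$ is the tensor
product of the projections $\Pi$ of the $n$ pairs of factors. By \eqref{bracket}, the
mean of the summand of $\psi_c(\sigma)$ over a coset $xN_n$ is
\[
T(x)=\tr(\Pi_cx^{-1}\mid V_c)\,[x].
\]
Thus $\psi_c(\sigma)$ is the mean of $T$ over $G^{2n}\sigma/N_n$. If $c$ is not
balanced, then $\Pi_c=0$ by Proposition \ref{FS}(1). This proves (1).

In (2), the image of $\Pi_c$ is the line $L^{\otimes n}$. The group $H=H_n\cap S_c$
commutes with $\Pi_c$ and acts on this line by a character $\beta$. Permutations of the
pairs act trivially. The transpositions $(2i-1,2i)$ belong to $H$ only if
$\chi=\chi^\dagger$, and then they act by $\nu(\chi)$. So $\beta\pi$ is the character
$\varphi$ belonging to $\kappa=\eta\nu(\chi)$. We get $T(hxk)=\varphi(hk)T(x)$ for
$h,k\in H$, and hence $\psi_c(h\sigma k)=\varphi(hk)\psi_c(\sigma)$.

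The elements $y^\ev$ with $y\in G^nw_\rho$ represent $G^{2n}w_\rho^\ev/N_n$. They act
only on the even factors of $V_c$. By Proposition \ref{FS}(3), extended linearly to
$\operatorname{End}(V_\chi)^{\otimes n}$, and Proposition \ref{power}(1),
\[
d_\chi^{\,n}\,T(y^\ev)=\tr(y^{-1}\mid V_\chi^{\otimes n})\,[y^\ev]
=\prod_{i=1}^{\ell(\rho)}\overline{\chi(b_i)}\,q_{\rho_i}(b_i),
\]
where the $b_i$ are the cycle products of $y$. As $y$ runs through $G^nw_\rho$, the
tuple $(b_i)$ takes each value in $G^{\ell(\rho)}$ equally often. Therefore
$d_\chi^{\,n}\psi_c(w_\rho^\ev)=\prod_iq_{\rho_i}(\chi)$.
\end{proof}

\begin{proposition}\label{product}
We have $\Omega_{\ul}=0$ unless $\ul\in P^{**}_{\xi,\pi}(n)$, and in that case
\begin{equation}\label{inH}
\frac{\Omega_{\ul}}{|HG_n|}=\prod_{\chi\in G^{**}_\xi}
\Big(\frac{|G|}{d_\chi}\Big)^{|\mu(\chi)|}F_{\mu(\chi)}\big|_{p_r=q_r(\chi)} .
\end{equation}
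\end{proposition}
\begin{proof}
Consider the colourings $c$ which use each colour $\chi$ exactly $|\lambda(\chi)|$
times. Let $X_c$ be the character $\prod_\chi X^{\lambda(\chi)}$ of
$S_c\cong\prod_\chi S_{|\lambda(\chi)|}$. By its construction \cite[4.3]{JK}, $S(\ul)$
is induced from the representation of $G^{2n}\rtimes S_c$ with character
$\tr(\,\cdot\mid V_c)X_c$, for any one such $c$. The cosets of this subgroup
correspond to the colourings. So the formula for an induced character turns
\eqref{omega} into
\[
\Omega_{\ul}=|G|^{2n}\sum_cZ_c,\qquad Z_c=\sum_{\sigma\in S_c}X_c(\sigma)\psi_c(\sigma).
\]
Only balanced colourings contribute. If there are none, then $\Omega_{\ul}=0$ and
$\ul\notin P^{**}_{\xi,\pi}(n)$. Otherwise they form one $H_n$-orbit, since $H_n$
permutes and reverses the pairs. Conjugation by $H_n$ does not change $[x]$, so $Z_c$
is constant on this orbit.

Choose in the orbit a concatenation $c$ of colourings
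$c_\chi=(\chi^\dagger,\chi,\dots,\chi^\dagger,\chi)$ of lengths $2m_\chi$, where $\chi$
runs through $G^{**}_\xi$. Different blocks have no colour in common. Hence $S_c$, the
stabilizer $H_n\cap S_c$ and $Z_c$ are the products of the corresponding objects for
the blocks. Since $|HG_n|=|G|^n|H_n|$, we obtain
\[
\frac{\Omega_{\ul}}{|HG_n|}=\frac{|G|^nZ_c}{|H_n\cap S_c|}
=\prod_{\chi\in G^{**}_\xi}\frac{|G|^{m_\chi}}{|H_{m_\chi}\cap S_{c_\chi}|}
\sum_{\sigma\in S_{c_\chi}}X_{c_\chi}(\sigma)\psi_{c_\chi}(\sigma).
\]
The label of $X_{c_\chi}$ is the label of $\ul$ at $\chi$. Propositions \ref{key}(2)
and \ref{universal} evaluate each factor.
\end{proof}

\begin{theorem}\label{decomposition}
For all $\xi$ and $\pi$,
\[
\Theta_{\xi,\pi}\uparrow_{HG_n}^{SG_{2n}}=\bigoplus_{\ul\in P^{**}_{\xi,\pi}(n)}S(\ul).
\]
Hence $(SG_{2n},HG_n,\Theta_{\xi,\pi})$ is a Gelfand triple, with spherical functions
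$\Omega_{\ul}$ for $\ul\in P^{**}_{\xi,\pi}(n)$.
\end{theorem}
\begin{proof}
For $f\in\HH_n$ put $\tau(f)=|HG_n|f(1)$. For $x\in SG_{2n}$ we have
$[x](1)=(xe_n)(1)$, so $\tau([x])$ is $\Theta(x)$ if $x\in HG_n$ and zero otherwise.
Hence $\tau:\HH\to\C$ is a ring homomorphism, with $\tau(q_1(\chi))=d_\chi/|G|$ and
$\tau(q_r(\chi))=0$ for $r>1$. Apply $\tau$ to \eqref{inH}. As $p_1^{|\mu|}$ has
coefficient $1$ in $F_\mu$, the multiplicity $\Omega_{\ul}(1)$ is $1$ for
$\ul\in P^{**}_{\xi,\pi}(n)$. For all other $\ul$ we have $\Omega_{\ul}=0$.
\end{proof}

\section{Multi-Partition Symmetric Functions}
We take the following definitions from \cite{mz}. Let $\Lambda^{\xi,\pi}_G$ be the
polynomial ring over $\C$ in the power sums $p_r(R)$ $(r\ge1,\ R\in G_{**})$ for which
$R$ is complex or $\xi(g_R)=\epsilon^{r-1}$. For the remaining pairs $(r,R)$ we set
$p_r(R)=0$. Put
\[
p_r(\chi)=\sum_{R\in G_{**}}\frac{|R|}{2|G|}
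\Big(\overline{\xi(g_R)}\chi(g_R)+\epsilon^{r-1}\overline{\chi(g_R)}\Big)p_r(R),
\]
and write $f(\chi)=f|_{p_r=p_r(\chi)}$ for a symmetric function $f$. Let
$\ur=(\rho(R)\mid R\in G_{**})$ be a tuple of partitions of total weight $n$. Then
$P_{\ur}$ denotes the product of the $p_r(R)$, and $x(\ur)\in SG_{2n}$ the juxtaposition
of the $x_r(g_R)$, over all $R$ and all parts $r$ of $\rho(R)$.

We can now prove Mizukawa's theorem. In \cite{mz} it is stated for $\pi=1$ and $\iota$,
where $\eta=1$.

\begin{theorem}\label{main}
There is a unique isomorphism of $\C$-algebras $CH_\pi:\HH\to\Lambda_G^{\xi,\pi}$ such
that $CH_\pi(e_nx(\ur)e_n)=\eta^nP_{\ur}$ for all $n$ and all $\ur$ of weight $n$. In
particular, the elements $e_nx(\ur)e_n$ with $P_{\ur}\ne0$ form a basis of $\HH_n$, and
the others vanish. For $\ul\in P^{**}_{\xi,\pi}(n)$,
\begin{equation}\label{formula}
|HG_n|^{-1}CH_\pi(\Omega_{\ul})=\prod_{\chi\in G^{**}_\xi}
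\Big(\frac{|G|}{d_\chi}\Big)^{|\mu(\chi)|}F_{\mu(\chi)}(\chi),
\end{equation}
where
\[
F_\mu(\chi)=
\begin{cases}
J^{(2)}_\mu(\chi)&(\eta\nu_2^\xi(\chi)=1,\ \epsilon=1),\\
2^{|\mu|}\tilde J^{(1/2)}_\mu(\chi)&(\eta\nu_2^\xi(\chi)=-1,\ \epsilon=1),\\
\overline h_\mu\tilde Q_\mu(\chi)&(\nu_2^\xi(\chi)=\pm1,\ \epsilon=-1),\\
h_\mu s_\mu(\chi)&(\nu_2^\xi(\chi)=0).
\end{cases}
\]
\end{theorem}
\begin{proof}
Define an algebra homomorphism $\Psi:\Lambda^{\xi,\pi}_G\to\HH$ on the generators by
\[
\Psi(p_r(R))=\epsilon^{r-1}q_r(g_R).
\]
This equation also holds when $p_r(R)=0$, for then $q_r(g_R)=0$ by Proposition
\ref{power}(2). Proposition \ref{power}(3) gives $\Psi(\eta^nP_{\ur})=[x(\ur)]$. The
sum of a class function $f$ over $R$ is $\frac12|R|(f(g_R)+f(g_R^{-1}))$. Taking
$f(g)=\overline{\chi(g)}q_r(g)$ and using Proposition \ref{power}(2), we find
$\Psi(p_r(\chi))=q_r(\chi)$. By \eqref{inH}, $\Psi$ sends the right side of
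\eqref{formula} to $\Omega_{\ul}/|HG_n|$.

It remains to see that $\Psi$ is bijective. The orthogonality of the columns of the
character table and the definition of $p_r(\chi)$ give
\[
\sum_{\chi\in G^*}\chi(g_R)p_r(\chi)=\epsilon^{r-1}p_r(R),\qquad
p_r(\chi^\dagger)=\epsilon^{r-1}p_r(\chi).
\]
So the $p_r(\chi)$ with $\chi\in G^{**}_\xi$ generate $\Lambda_G^{\xi,\pi}$, and only
odd $r$ are needed when $\chi=\chi^\dagger$ and $\epsilon=-1$. Hence the right sides of
\eqref{formula}, for all $n$ and $\ul$, span $\Lambda_G^{\xi,\pi}$. Their images form a
basis of $\HH$ by Theorem \ref{decomposition}. A linear map which takes a spanning
family to a basis is bijective, and $CH_\pi=\Psi^{-1}$ is the required map.
\end{proof}

\begin{remark}\label{constants}
Our normalization differs in three places from Theorem 6.2 in the arXiv version of
\cite{mz}.
\begin{enumerate}
\item That theorem prints the ratio $d_\chi/|G|$. The correct ratio is $|G|/d_\chi$, as
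in \cite[Proposition 6.1]{mz}, and its exponent is the degree of the factor.
\item The constant $2^{|\mu|}$ in front of $\tilde J^{(1/2)}_\mu$ is absent there.
\item The map $CH_\iota$ of \cite{mz} is ours followed by the automorphism which doubles
$p_r(R)$ for every real $R$. The formula for that map is obtained by applying this
automorphism to the right side of \eqref{formula}. When all classes are real, it turns
$\tilde Q_\mu(\chi)$ into the $Q_\mu(\chi)$ printed in \cite{mz}. It has to be applied
to the Schur factors as well.
\end{enumerate}
The constants in (1) and (2) are forced by $\Omega_{\ul}(1)=1$, which says that
$p_1(\{1\})^n$ has coefficient $1$ in \eqref{formula}.
\end{remark}

\section{The Case of $G={\mathbb Z}/2{\mathbb Z}$}
We illustrate the theorem with the example of \cite[Section 7]{mz}. Let $G=\{1,-1\}$ and
let $\xi$ be its nontrivial character. We may take $G_\xi^{**}=\{\chi\}$ with $\chi$
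trivial, and then $\nu(\chi)=0$. The components of the induced representation are
indexed by $\mu=\lambda(\chi)\vdash n$. The other partition $\lambda(\xi)$ is $\mu$ if
$\epsilon=1$ and $\mu'$ if $\epsilon=-1$.

The ring $\Lambda_G^{\xi,\pi}$ has one generator $u_r=p_r(\{\epsilon^{r-1}\})$ in each
degree, and $p_r(\chi)=\epsilon^{r-1}u_r/2$. Theorem \ref{main} becomes
\[
|HG_n|^{-1}CH_\pi(\Omega_{\ul})=2^nh_\mu s_\mu(\chi)
=h_\mu\sum_{\rho\vdash n}\frac{2^{\,n-\ell(\rho)}}{z_\rho}\,
X^{\lambda(\xi)}(w_\rho)\,u_{\rho_1}\cdots u_{\rho_{\ell(\rho)}} .
\]
This recovers Mizukawa's observation that these spherical functions are rescaled
irreducible characters of $S_n$.

\end{document}
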